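# The Width of an Imbibition Front Pinned by Evaporation: A Rigorous Scaling Law for Every Density Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the (1+1)-dimensional imbibition model of Amaral, Barabási, Buldyrev, Havlin and Stanley, in which evaporation makes the density of pinning cells grow with height. For every nondecreasing density profile we determine the saturated width of the pinned interface, up to universal factors, from the correlation length of the uniform medium. No scaling hypothesis is used. For a gradient $g$ the width lies between $cg^{-2/5}$ and $Cg^{-1+\delta}$. Its exponent $\gamma$ exists if and only if the correlation length exponent $\nu_\perp$ does, and then $\gamma=\nu_\perp/(1+\nu_\perp)$. We also obtain two-sided bounds on the local width and on both tails of the height distribution. If the correlation lengths follow power laws, these bounds give the full conjectured scaling law and a new tail exponent $1/(1-\gamma)$.

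---

Interfaces pinned by quenched disorder are a central example of kinetic roughening. A standard description of a wetting front in paper is the directed percolation depinning model [1,2], in which the front stops on a directed path of blocked cells. Amaral *et al.* [3] represented evaporation in this model by a gradient $g=\nabla p$ in the density of blocked cells. From experiments, simulations and the self-consistency argument of Sapoval *et al.* [4], they proposed that the width over a window of length $\ell$ obeys

$$w(\ell)\sim\min(\ell^{\alpha},g^{-\gamma}),\qquad \alpha=\nu_\perp/\nu_\parallel,\qquad \gamma=\nu_\perp/(1+\nu_\perp).\tag{1}$$

For ordinary gradient percolation on the triangular lattice, Nolin [5] proved the corresponding width exponent, and Garban *et al.* [6] constructed the scaling limit. Both works rely on conformal invariance and on Kesten's scaling relations [7]. In the directed case the exponents are not even known to exist. Cristali *et al.* [8], studying a related model, named this lack of information as the obstacle to an analogue of Nolin's theorem. The closest rigorous work is the box-crossing theorem of Duminil-Copin *et al.* [9], which concerns a uniform critical bond model. We know of no earlier proof of (1), and of no rigorous bound on $\gamma$.

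Here we determine the saturated width in the original model of Ref. [3], for an arbitrary monotone profile and without assuming that any exponent exists. We also control the local width and the height distribution.

The main step is a converse to the usual argument. That argument says that the front cannot wander to heights where the correlation length is short. We show that if the front is concentrated in a band, then the medium just above the band is already supercritical, and the medium just below it already subcritical, on the scale of the band. This forces the front to fluctuate as much as the usual argument allows.

In the model, the cells $(x,h)\in\mathbb Z^2$ are blocked independently with probability $p(h)$. All sufficiently low rows form the reservoir. They are wet from the start, and we set $p(h)=0$ there. An unblocked nearest neighbor of a wet cell becomes wet, as does any cell under a wet cell. Let $H(x)$ be the lowest height in column $x$ that stays dry, and write $H=H(0)$.

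A *barrier* is a path of blocked cells with steps $(0,\pm1)$, $(1,0)$ or $(1,\pm1)$. It may revisit cells. Let $p_c$ be the threshold for infinite barriers in a uniform medium. A *profile* is any nondecreasing $p(h)$ that vanishes in the reservoir and eventually exceeds $p_c$. We measure heights from the critical height, so that $p(-1)<p_c\le p(0)$.

Let $w(\ell)^2$ be the expected mean square deviation of $H(x)$ from its average over $\ell$ consecutive columns. By ergodicity it tends to $w_{\rm sat}^2=\operatorname{Var}H$. Unless stated otherwise, $c$ and $C$ are positive universal constants, and $X\asymp Y$ means $cY\le X\le CY$.

We use finite-size correlation lengths, as in Ref. [7]. A *scale* is a number $m\in\{4,8,16,\dots\}$. An *$m$-segment* $\{x\}\times[h-m,h+m]$ *escapes* if a barrier starting in it reaches height $h\pm3m$. Let $\pi_p(m)$ be the escape probability at uniform density $p$. Clearly

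$$p^{2m+1}\le\pi_p(m)\le1-(1-p)^{2m+1}.\tag{2}$$

We will fix a small universal $\eta>0$ for which

$$2\eta\le\pi_{p_c}(m)\le1-2\eta\quad\text{for all scales }m.\tag{3}$$

Define $\xi_\perp(p)$ as the smallest scale with $\pi_p(m)\notin(\eta,1-\eta)$. It does not increase as $p$ moves away from $p_c$. We show below that it is comparable to the usual exponential decay length.

For $p$ slightly above $p_c$, take $m=\xi_\perp(p)/2$ and condition an $m$-segment not to escape. Define $\xi_\parallel(p)$ as the median number of columns reached by the barriers that start in it.

**Theorem 1.** *For any profile, let $W$ be the smallest integer $t\ge1$ such that $\xi_\perp(p(t))\le t$ and $\xi_\perp(p(-t))\le t$. Then*

$$1+w_{\rm sat}\asymp W,\qquad |\mathbb EH|\le CW.$$

**Theorem 2.** *For any profile, either sign, and integers $t\ge W$,*

$$\mathbb P(\pm H\ge2t)\le C\exp[-ct/\xi_\perp(p(\pm t))].\tag{4}$$

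*If $t\ge CW$ and $\xi_\perp(p(\pm2t))>4$, then*

$$\mathbb P(\pm H\ge t)\ge\exp[-Ct/\xi_\perp(p(\pm2t))].\tag{5}$$

**Theorem 3.** *There are universal $C_0$ and $\epsilon_0>0$ with the following property. Let $p_c<p^*<p_c+\epsilon_0$, and suppose that $p(h)\le p^*$ for all*

$$h\le h^*:=C_0W\log\big(2+W/\xi_\perp(p^*)\big).$$

*Then $w(\xi_\parallel(p^*))\asymp\xi_\perp(p^*)$.*

We say that a profile *has gradient $g$* if $g/b\le p(h+1)-p(h)\le bg$ for $|h|\le1/(bg)$, where $b\geq1$ is fixed. This covers the linear and exponential profiles of Ref. [3].

**Corollary.** *Consider profiles with gradient $g\to0$. Constants may now depend on $b$, and in (c) also on the power laws.*

*(a) There is a universal $\delta>0$ such that $cg^{-2/5}\le w_{\rm sat}\le Cg^{-1+\delta}$.*

*(b) We have $w_{\rm sat}=g^{-\gamma+o(1)}$ for some $\gamma$ if and only if $\max_\pm\xi_\perp(p_c\pm\epsilon)=\epsilon^{-\nu_\perp+o(1)}$ for some $\nu_\perp$. In that case $\gamma=\nu_\perp/(1+\nu_\perp)$.*

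*(c) Suppose, as in Ref. [3], that the correlation lengths follow power laws near $p_c$:*

$$\xi_\perp(p_c\pm\epsilon)\asymp\epsilon^{-\nu_\perp},\qquad\xi_\parallel(p_c+\epsilon)\asymp\epsilon^{-\nu_\parallel}.\tag{6}$$

*Then $w(\ell)\asymp\min(\ell^\alpha,g^{-\gamma})$ for all $\ell\ge2$, with the exponents in (1). Moreover,*

$$-\log\mathbb P(\pm H\ge t)\asymp(t/w_{\rm sat})^{1/(1-\gamma)}\quad\text{for }Cw_{\rm sat}\le t\le c/g.\tag{7}$$

The proofs start from the geometry of barriers. A barrier occupies a vertical run of cells in each column it visits, and consecutive runs touch at a side or a corner. Conversely, any such sequence of blocked runs can be traversed from any cell of the first run to any cell of the last.

This gives a *splicing* rule. Let $\beta,\beta'$ be barriers and let $s\le t$. Suppose that in column $s$ a cell $v$ of $\beta$ is no higher than a cell $v'$ of $\beta'$, while in column $t$ a cell $z$ of $\beta$ is no lower than a cell $z'$ of $\beta'$. Then their cells contain barriers from $v$ to $z'$ and from $v'$ to $z$. Indeed, either the runs overlap in some column, or they exchange order between two consecutive columns. In the second case each run in the first column touches both runs in the second.

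If the interface is finite, the cells with $H(x)\le h\le\max\{H(x),H(x\pm1)-1\}$ are dry and have wet neighbors. They are therefore blocked, and they form a doubly infinite barrier $\Gamma$. Conversely, the region under any doubly infinite barrier is closed under the wetting rules. Hence $H(x)$ is the lowest height at which a doubly infinite barrier meets column $x$. In particular, blocking more cells can only lower $H$. Splicing with $\Gamma$ gives:

$(*)$ *A barrier whose first and last cells are not below the interface has no cell below it.*

We use Harris's inequality, which says that increasing events are positively correlated, as are decreasing ones. It implies the square-root trick: if a union of $N$ increasing events has probability $P$, one of them has probability at least $1-(1-P)^{1/N}$. We also use that a bounded strip with density below 1 almost surely contains no infinite barrier.

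The first four lemmas concern the uniform medium, which is symmetric under both reflections. Consider a box with $n$ columns and rows $0,\dots,m$. A *flat crossing* is a barrier in the box from its first column to its last. A *rising crossing* goes from its bottom row to its top row, and a *falling crossing* does the reverse. Let $A(n,m)$ and $B(n,m)$ be the probabilities of a flat and a rising crossing.

The next lemma adapts the arch and reflection constructions of Ref. [9] to the present paths, starting from the escape probability.

**Lemma 1.** *There is an increasing homeomorphism $f$ of $[0,1]$ such that, for every $p$ and every scale $m$, some $n$ satisfies*

$$\min\{A(2n,2m),B(n,6m)\}\ge f(\pi_p(m)).$$

*Proof.* We may assume $0<p<1$. Put $u=m/4$ and $\pi=\pi_p(m)$. Write $X\succeq\pi$ if $X$ is at least a universal increasing homeomorphism of $\pi$.

Fix $n$. Let $E$ be the event that a barrier in the strip $[0,4u]$ starts on its floor in a column of $(0,n]$ and reaches column $3n$. Splicing $E$ with its left-right mirror image gives an arch, from the floor in $(0,n]$ to the floor in $(2n,3n]$. Translates of this arch by multiples of $n$ can be spliced in turn. Thus

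$$A(400n,4u)\ge\mathbb P(E)^{800}.$$

Now follow an escaping barrier from $\{1\}\times[-m,m]$ until it enters column $400n$ or its vertical range reaches $5u$. In the first case it is a flat crossing in a strip $[ju,(j+6)u]$. In the second it contains a rising or falling crossing of a strip $[ju,(j+4)u]$, starting in some block of columns $(in,(i+1)n]$. That crossing either ends by column $(i+3)n$ or realizes a translated, possibly reflected, copy of $E$.

The number of possible $i,j$ is bounded. The square-root trick and the arch estimate therefore give a homeomorphism $f_0$ with

$$\max\{A(400n,6u),B(3n,4u)\}\ge f_0(\pi)\quad\text{for all }n.$$

The first term tends to zero as $n\to\infty$, so there is a least $n$ with $B(3n,4u)\ge f_0(\pi)$. If $n\ge2$, then $A(200n,6u)\ge A(400(n-1),6u)\ge f_0(\pi)$. If $n=1$, then $1-(1-p)^3\ge f_0(\pi)$ and $A(200,6u)\ge p^{200}$. In both cases

$$A(200n,6u)\succeq\pi,\qquad B(3n,4u)\succeq\pi.\tag{8}$$

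It remains to make rising crossings taller. We claim that for all $N$ and all integers $d>a\geq1$,

$$B(2N,2d-a)\ge B(N,d)^2\Big[1-\sqrt{1-A(2N,2a)}\Big].\tag{9}$$

Five applications with $a=3u$, starting from (8), give $B(96n,35u)\succeq\pi$. Since also $A(192n,6u)\succeq\pi$, the lemma follows.

To prove (9), consider the rising crossings of $(N,2N]\times[0,d]$. The *outline* of a crossing is the function equal to $-1$ before its first column, to the top of its run in each column it visits, and to $d$ afterwards. Two crossings can be spliced into one whose outline is no higher than either. So, if there is a crossing, there is a least outline $o$. The event that $o$ equals a given function depends only on the cells with $0\le h\le o(x)$.

Condition on $o$, and let $\beta$ be a crossing with this outline. The region

$$D=\{(x,h):0<x\le2N,\ o(x)<|h|\le a\}$$

is unexplored and symmetric under $h\to-h$. It contains column 1 of the box $(0,2N]\times[-a,a]$ and misses column $2N$. Any flat crossing of this box must therefore step out of $D$. By symmetry and the square-root trick, the following has probability at least $1-\sqrt{1-A(2N,2a)}$: a barrier in $D$ from column 1 reaches a cell $(x,h)$ with $h\ge0$ that is one step from a cell of the box outside $D$.

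Such a cell is one step from $\beta$. If the step is vertical, then $h-1=o(x)$. If it is forward, the run of $\beta$ in column $x+1$ has top at least $h-1$ and bottom at most $o(x)+1\le h$.

Hence, with probability at least $B(N,d)[1-\sqrt{1-A(2N,2a)}]$, a barrier from column 1 stays in $[-a,a]$ through column $N$ and reaches height $d$ by column $2N$. Intersect this increasing event with a rising crossing of $(0,N]\times[a-d,a]$. Either the two can be spliced, or the first barrier itself passes below height $a-d$. In both cases a barrier climbs from $a-d$ to $d$, and Harris's inequality gives (9). ∎

Next we bound the sensitivity of $\pi_p(m)$ to $p$. The proof combines Durrett's inequality for adding a point at the edge [10] with a variance bound in the spirit of Chayes *et al.* [11].

**Lemma 2.** *For $p,p'$ in a compact subset of $(0,1)$ and all $n\geq 1$,*

$$|\pi_p(m)-\pi_{p'}(m)|\le C(m^2/n)^{1/3}+C|p-p'|\sqrt{mn},$$

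*where $C$ depends on the subset. In particular $\pi_p(m)$ is continuous in $p\in(0,1)$.*

*Proof.* For $S\subset\mathbb Z$ put $\Lambda^S_0=S$. For $t\ge1$, let $\Lambda_t^S$ be the set of heights reached in column $t$ by barriers starting in column 1 within distance 1 of $S$. This is a Markov chain, and $\Lambda_t^{S\cup S'}=\Lambda_t^S\cup\Lambda_t^{S'}$. The $m$-segment corresponds to $S=[1-m,m-1]$. Let $q$ be the probability that this chain is nonempty and contained in $(-3m,3m)$ at all times $t\le n$.

Put $r_t=\max\Lambda_t^{(-\infty,0]}$. By splicing, the chains started from $[1-m,m-1]$ and $(-\infty,m-1]$ have the same maximum while the first is nonempty. Hence $\mathbb P(|r_t|\le4m)\ge q$ for every $t\le n$.

Let $\phi$ truncate its argument to $[-10m,10m]$, and put $\Phi_k(S)=\mathbb E\,\phi(\max\Lambda_k^S)$. By additivity, the gain in $\Phi_k$ from adding a point to $S$ can only decrease when $S$ is enlarged. So, for $S\subset(-\infty,a-1]$, $|a|\le4m+1$ and $k\le n$,

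$$\Phi_k(S\cup\{a\})-\Phi_k(S)\ge\mathbb E[\phi(a+r_k)-\phi(a-1+r_k)]\ge q.$$

Reveal the columns one at a time, and consider the martingale $\Phi_{n-t}(\Lambda_t^{(-\infty,0]})$. Suppose $|r_t|\le4m$, and put $a=r_t+1$. If the cell $(t+1,a)$ is unblocked, the next state is contained in $(-\infty,a-1]$. Blocking that cell enlarges the state and adds $a$. The next martingale increment thus has conditional variance at least $p(1-p)q^2$. Summing over $t$,

$$100m^2\ge\operatorname{Var}\phi(r_n)\ge np(1-p)q^3.$$

So $\pi_p(m)$ is within $C(m^2/n)^{1/3}$ of the probability of escaping by column $n$. That event depends on $N=n(6m+1)$ cells. By Cauchy–Schwarz, the derivative of its probability is at most $\sqrt{N/[p(1-p)]}$. ∎

We will twice use the following *restart* observation. Start barriers from a bounded part of one column, within $|h|<r$, and let $\tau$ be the first column in which they reach height $\pm r$. Condition on the cells with $|h|\le r$ up to that column. The barriers then overshoot $\pm r$ in column $\tau$ by at most a random amount $O$, with $\mathbb P(O\ge s)\le2p^s$. They enter column $\tau+1$ at heights $|h|\le r+O+1$, and the columns after $\tau$ are unexplored.

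**Lemma 3.** *If $\eta$ is small enough, the following hold.*

*(a) If $\pi_p(m)\le2\eta$, the largest $|h|$ reached by barriers from $\{1\}\times[-m,m]$ is at least $t$ with probability at most $Ce^{-t/m}$.*

*(b) If $\pi_p(m)\ge1-2\eta$, the half-plane $h\ge0$ almost surely contains a doubly infinite barrier. Except with probability $Ce^{-ct/m}$, one such barrier meets column 0 below height $t$.*

*(c) If $\pi_p(m)\ge\eta$, there is an $n$ such that the following has probability at least $c^k$ for every $k\ge1$. A barrier in $h\ge0$ starts in column $-kn$ and ends in column $kn$, both at heights at least $2mk$, and meets column 0 at height at most $4m$.*

*Proof.* (a) Let $R$ be the maximum of $m$ and the largest $|h|$ reached. For a cutoff $L$ put $Z=\min(e^{R/m},L)$. Without escape, $Z\le e^3$. On escape, restart with $r=3m$. Then

$$Z\le\sum_{|j|\le4+O/m}e^{|j|}Z_j,$$

where $Z_j$ is the analogue of $Z$ for the $m$-segment centered at $(\tau+1,jm)$. By (2), $p^m\le(2\eta)^{1/3}$, so $e^{O/m}$ has bounded conditional mean. It follows that $\mathbb EZ\le e^3+C\eta\,\mathbb EZ$. For small $\eta$ this gives $\mathbb EZ\le2e^3$. Let $L\to\infty$.

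(b), (c) Take $n$ from Lemma 1 and put $S_j=[2mj,2m(j+1)]$. Call $(i,j)$, with $j\ge1$, *good* if both of the following hold:

- the box $((i-1)n,(i+1)n]\times S_j$ has a flat crossing;
- the box $(in,(i+1)n]\times(S_{j-1}\cup S_j\cup S_{j+1})$ has a rising and a falling crossing.

This increasing event has probability at least $f(\pi_p(m))^3$.

Suppose $(i,j)$ and $(i+1,j')$ are good, with $|j-j'|\le1$. In the columns $(in,(i+1)n]$ we can pass from the first flat crossing to the second. If one lies strictly above the other throughout, we use the rising or the falling crossing. Otherwise we splice them directly. A sequence of good sites $(i,j_i)$ with $|j_{i+1}-j_i|\le1$ therefore gives a barrier in $h\ge0$ that meets $\{in\}\times S_{j_i}$ for every $i$.

For (c), take $j_i=|i|+1$ for $|i|\le k$ and apply Harris's inequality.

For (b), note that the good sites form a 3-dependent field. By the theorem of Liggett *et al.* [12], such a field dominates independent site percolation of density $0.99$ once its marginals are close enough to 1. Dirr *et al.* [13] proved that site percolation on $\mathbb Z^2$ of density above $15/16$ almost surely has open sites $(i,j_i)$, $i\in\mathbb Z$, with $j_i\ge1$ and $|j_{i+1}-j_i|\le1$, such that $j_0$ has an exponential tail. This proves (b). ∎

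Fix such an $\eta$. The hypothesis of (a) implies $p\le p_c$, and that of (b) implies $p\ge p_c$. By (2), $0<p_c<1$. The continuity in Lemma 2 now gives (3). Consequently $\pi_p(m)\le\eta$ implies $p<p_c$, and $\pi_p(m)\ge1-\eta$ implies $p>p_c$.

**Lemma 4.** *There is $\kappa>0$ such that, for $p\ne p_c$,*

$$c|p-p_c|^{-2/3}\le\xi_\perp(p)\le C|p-p_c|^{-1/\kappa}.$$

*Proof.* Apply Lemma 2 with $n$ a large constant times $m^2$. It gives $|\pi_p(m)-\pi_{p_c}(m)|<\eta$ whenever $|p-p_c|\le cm^{-3/2}$. With (3), this proves the lower bound.

For the upper bound, fix a scale $m<\xi_\perp(p)$ and a density $p'$ between $p$ and $p_c$. Then $\pi_{p'}\in(\eta,1-\eta)$ at all scales up to $m$, and by (2) the density $p'$ is bounded away from 0 and 1.

Let $\theta(r)$ be the probability that a barrier from a given cell reaches vertical distance $r$. Restarting gives

$$\theta(8r)\le\big(1-\eta+2(p')^r\big)\,\theta(r)$$

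for scales $r\le m/2$. Hence $\theta(r)\le Cr^{-\kappa}$ for $1\le r\le m$, with some $\kappa\in(0,1)$.

We now use the inequality of O'Donnell *et al.* [14], with a random starting line as in Ref. [15]. It says that if a randomized algorithm determines an event and queries each cell with probability at most $\Delta$, then the variance of the event's indicator is at most $\Delta$ times the expected number of pivotal cells.

Let $P_N$ be the probability that $\{1\}\times[-m,m]$ escapes by column $N$. Choose $k$ uniformly in $(m,3m]$. Inside $[1,N]\times[-3m,3m]$, explore all barriers that start or end on the rows $\pm k$. This determines the event. A cell at distance $d$ from those rows is queried with probability at most $C\theta(d-1)$, where $\theta=1$ at nonpositive arguments. Averaging over $k$ gives $\Delta\le Cm^{-\kappa}$. By Russo's formula,

$$\frac{dP_N}{dp'}\ge cm^\kappa P_N(1-P_N).$$

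Integrate between $p$ and $p_c$, and let $N\to\infty$. This yields $cm^\kappa|p-p_c|\le2\log(1/\eta)$. ∎

In particular $W$ is finite, and by Lemma 3(b) so is the interface. We now return to a general profile. Each comparison with a uniform medium uses only the monotonicity of $p(h)$.

*Proof of Theorem 2.* For the upper sign in (4), apply Lemma 3(b) in the half-plane $h\ge t$, with $m=\xi_\perp(p(t))$.

For the lower sign put $m=\xi_\perp(p(-t))$. If $H\le-2t$, follow $\Gamma$ from $(0,H)$ until it first reaches height $-t$, which it almost surely does. This path starts in an $m$-segment centered at height $-2t-jm$ for some $j\ge0$, and it uses only rows of density at most $p(-t)$. By Lemma 3(a), its probability for a given $j$ is at most $Ce^{-t/m-j}$. Summing over $j$ proves (4). In particular, for all $t\ge0$,

$$\mathbb P(|H|\ge t)\le Ce^{-ct/W}.\tag{10}$$

For (5), take $t\ge CW$ so large that $\mathbb P(|H|\le t)\ge1/2$. Put $m=\xi_\perp(p(\pm2t))/2$, so that $4m\le t$.

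For the upper sign, cover $\{0\}\times[-t,t]$ by at most $t/m+2$ $m$-segments centered in it. Each fails to escape with probability at least $\eta$. These events and $\{H\ge-t\}$ are decreasing, so they all occur with probability at least $\frac12\eta^{t/m+2}$. They force $H>t$, because $\Gamma$ would make a segment containing $(0,H)$ escape.

For the lower sign, apply Lemma 3(c) in the half-plane $h\ge-t-4m$, with $k=\lceil2t/m\rceil$. The resulting barrier has both ends above height $t$ and meets column 0 at height at most $-t$. Intersect this event with the increasing events $\{H(-kn)\le t\}$ and $\{H(kn)\le t\}$. By $(*)$ we then have $H\le-t$, and the intersection has probability at least $c^k/4$. ∎

*Proof of Theorem 1.* The upper bounds follow from (10). For the lower bound, suppose that some scale $m$ and integer $h_0$ satisfy

$$\mathbb P(|H-h_0|\le m)\ge1-\epsilon,\tag{11}$$

where $\epsilon\le\eta$ is a small universal constant. We claim that $W\le9m$.

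First put $p^+=p(h_0+3m)$. If $p^+<1$, then on the event in (11) the barrier $\Gamma$ almost surely makes the $m$-segment centered at $(0,h_0)$ escape. Thus $\pi_{p^+}(m)\ge1-\eta$, which is also true when $p^+=1$. Hence $p^+>p_c$ and $\xi_\perp(p^+)\le m$.

Next put $p^-=p(h_0-6m)$, and suppose that $\pi_{p^-}(m)\ge\eta$. Apply Lemma 3(c) with $k=4$ in the half-plane $h\ge h_0-6m$. With probability at least $c^4$, a barrier has both ends above $h_0+m$ and meets column 0 at height at most $h_0-2m$. By (11) and stationarity, the interface is at height at most $h_0+m$ in both end columns, except with probability $2\epsilon$. So $(*)$ gives

$$\mathbb P(H\le h_0-2m)\ge c^4-2\epsilon.$$

This contradicts (11) if $\epsilon<c^4/3$. Hence $p^-<p_c$ and $\xi_\perp(p^-)\le m$.

Since $p^-<p_c<p^+$, we have $h_0-6m<0\le h_0+3m$. Both of these heights therefore lie in $[-9m,9m]$. Monotonicity gives $\xi_\perp(p(\pm9m))\le m$, which proves the claim.

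If $W>36$, take the largest scale $m<W/9$ and the integer $h_0$ nearest to $\mathbb EH$. Then (11) fails, so $w_{\rm sat}\ge cW$. The case $W\le36$ is trivial. ∎

The local width poses a further problem. The interface selects its own position, so it might favor places where rare crossings occur. We bound this effect by a counting argument of the kind used for greedy lattice animals [16].

**Lemma 5.** *Let $J_i$ be integer random variables and $E_{i,j}$ events, obtained from $J_0$ and $E_{0,j}$ by shifting the medium by $i$ times a fixed number of columns. Suppose that events with different $i$ depend on disjoint sets of columns. If $\mathbb P(E_{i,j})\le q$ for all $i,j$, and $\mathbb E|J_1-J_0|\le M$ with $M\ge1$, then*

$$\rho:=\mathbb P(E_{0,J_0})\le C\sqrt{Mq}.$$

*Proof.* Assume $\rho>0$. By the ergodic theorem, the following holds with probability tending to 1 as $N\to\infty$. At least $k=\lceil\rho N/2\rceil$ indices $0\le i<N$ satisfy $E_{i,J_i}$, and $|J_0|+\sum_{i<N}|J_{i+1}-J_i|\le2MN$.

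The number of choices for $k$ such indices and their values $J_i$ is at most

$$\binom Nk2^k\binom{\lfloor 2MN\rfloor+k}{k}\le(CM/\rho^2)^k.$$

For each choice, the $k$ events all occur with probability at most $q^k$. Hence $CMq/\rho^2\ge1$. ∎

*Proof of Theorem 3.* Let $G(r)$ be the $L^2$ norm of $H(r)-H(0)$. It is subadditive, and

$$w(\ell)^2=\frac1{2\ell^2}\sum_{x,x'=1}^{\ell}G(|x-x'|)^2.$$

For $r\le\ell/2$, average the inequality $G(r)^2\le2G(|x-x'|)^2+2G(|x+r-x'|)^2$ over $1\le x\le\ell-r$ and $1\le x'\le\ell$. This gives $G(r)\le4w(\ell)$. Therefore

$$w(\ell)\asymp G^*(\ell):=\max_{r\le\ell}G(r)\qquad(\ell\ge2).\tag{12}$$

The function $G^*$ is nondecreasing, and $G^*(2\ell)\le2G^*(\ell)$.

Put $m=\xi_\perp(p^*)/2$ and $n=\xi_\parallel(p^*)$. Since $h^*\ge W$, we have $m\le W$. For small $\epsilon_0$, Lemma 4 makes $m$ large. Then $n\ge3$, because an $m$-segment fails to start a barrier of three columns with probability at most $(1-p_c^3)^{2m+1}<\eta/2$.

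At density $p^*$, an $m$-segment fails to escape with probability greater than $\eta$. The definition of the median gives two bounds:

$$B(n,6m)\le1-\eta/2,\tag{13}$$

$$\mathbb P(\text{the segment escapes or starts a barrier of }n+1\text{ columns})\le1-\eta/2.\tag{14}$$

To see (13), note that with probability at least $\eta/2$ the segment starts a barrier of $n$ columns but does not escape. A rising crossing of $(0,n]\times[-3m,3m]$ could be spliced with that barrier to produce an escape. Both bounds remain valid in our profile when the rows involved lie at or below $h^*$.

For the upper bound fix $1\le r<n$, and put $X=H(r)-H(0)$. By reflection, $X$ is symmetric in law. Apply Lemma 5 with $J_i=\lfloor H(2ri)/m\rfloor$ and $M=1+2\mathbb E|X|/m$. Let $E_{i,j}$ say that the $k$ disjoint strips

$$[(j+7s+1)m,(j+7s+7)m],\qquad0\le s<k,$$

lie at or below $h^*$ and all have rising crossings in the columns $[2ri,2ri+r]$. By (13), this has probability at most $(1-\eta/2)^k$. If $X\ge7km$ and $H(r)\le h^*$, then $\Gamma$ realizes $E_{0,J_0}$. Hence

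$$\mathbb P(X\ge7km,\ H(r)\le h^*)\le C\sqrt M\,e^{-ck}.$$

For $a=1,2$, Cauchy–Schwarz and (10) now give

$$\mathbb E|X|^a\le C\sqrt M\,m^a+CW^ae^{-ch^*/W}\le C\sqrt M\,m^a,$$

provided $C_0$ is large. The case $a=1$ gives $M\le C\sqrt M$, so $M\le C$. The case $a=2$ then gives $G(r)\le Cm$. By subadditivity, $G^*(n+1)\le Cm$.

For the lower bound take $r=n+1$, and let $J_i$ be the integer nearest to $H(kri)/m$. By the upper bound we may use $M=Ck$. Let $E_{i,j}$ say that $(j+3)m\le h^*$ and that, for every $0\le s<k$, the $m$-segment centered at $(kri+sr,jm)$ escapes within $r$ columns or starts a barrier of $r$ columns. By (14), this has probability at most $(1-\eta/2)^k$. Fix a universal $k$ so large that Lemma 5 gives $\mathbb P(E_{0,J_0})\le1/4$.

The barrier $\Gamma$ realizes $E_{0,J_0}$ whenever $H(0)\le h^*-4m$ and $|H(sr)-H(0)|\le m/2$ for all $s<k$. For large $C_0$, the first condition fails with probability at most $1/4$, by (10). So with probability at least $1/2$, some $s<k$ has $|H(sr)-H(0)|>m/2$. Subadditivity gives $G(n+1)\ge cm$, and (12) completes the proof. ∎

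*Proof of the Corollary.* For $2\le|h|\le1/(bg)$ we have $|p(h)-p_c|\asymp g|h|$. Lemma 4 and the definition of $W$ give

$$cg^{-2/5}\le W\le Cg^{-1/(1+\kappa)}.$$

With Theorem 1, this proves (a).

Put $\Xi(\epsilon)=\max_\pm\xi_\perp(p_c\pm\epsilon)$. This function is nonincreasing, and the definition of $W$ gives

$$\Xi(CgW)\le W\le1+\Xi(cgW).\tag{15}$$

If $\Xi(\epsilon)=\epsilon^{-\nu_\perp+o(1)}$, then $W=(gW)^{-\nu_\perp+o(1)}$, which gives the stated $\gamma$. Conversely, suppose $W=g^{-\gamma+o(1)}$. Then $0<\gamma<1$ by (a), and $gW=g^{1-\gamma+o(1)}$. Monotonicity and (15) give $\Xi(\epsilon)=\epsilon^{-\gamma/(1-\gamma)+o(1)}$. This proves (b).

Under (6), Eq. (15) gives $W\asymp g^{-\gamma}$. Take $p^*=p_c+\lambda gW<p_c+\epsilon_0$ with $\lambda\geq2$. Then $\xi_\perp(p^*)\asymp W\lambda^{-\nu_\perp}$ and $h^*\le CW\log\lambda$. The hypothesis of Theorem 3 therefore holds once $\lambda$ exceeds a constant.

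It follows that $w(\ell)\asymp\ell^\alpha$ at $\ell=\xi_\parallel(p^*)$. Up to bounded factors, these values of $\ell$ cover the range from 2 to $W^{1/\alpha}$. The function $G^*$ in (12) is nondecreasing, at most doubles when $\ell$ doubles, and is at most $2w_{\rm sat}$. This gives the scaling law for every $\ell\ge2$.

Finally, $t/\xi_\perp(p(\pm t))\asymp(t/W)^{1+\nu_\perp}$ in the range of (7), and $1+\nu_\perp=1/(1-\gamma)$. Theorem 2 gives (7). ∎

These results also identify our $\xi_\perp$ with the familiar transverse length near $p_c$. For $p>p_c$, take the profile equal to $p$ above the reservoir. Theorems 1 and 2 show that $\xi_\perp(p)$ is, up to constants, both the width of the pinned interface and the decay length of its height distribution. For $p<p_c$, Lemma 3(a) and a chain of good sites with $j_i=i$ show that it is the decay length for the height of a directed cluster.

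Theorem 1 also covers profiles whose gradient vanishes at the critical height. If $|p(h)-p_c|\asymp|gh|^s$ for $2\le|h|\le c/g$ and (6) holds, the width exponent is $s\nu_\perp/(1+s\nu_\perp)$. Profiles of this kind were considered for ordinary percolation in Ref. [17].

We have not proved that the exponents exist, or that the correlation lengths on the two sides of $p_c$ are comparable. Theorems 1–3 and parts (a) and (b) of the Corollary need neither fact. Splicing is a planar operation, so the $(2+1)$-dimensional version of (1) proposed in Ref. [3] remains open.

In summary, we have established three properties of the front pinned by evaporation (Table I). *(i)* For every monotone profile, its saturated width is comparable to the smallest distance from the critical height that exceeds the local correlation length on both sides. *(ii)* For a gradient $g$, the width grows at least as fast as $g^{-2/5}$ and is polynomially smaller than $1/g$. The relation between $\gamma$ and $\nu_\perp$ holds as soon as either exponent exists. *(iii)* Power laws for the correlation lengths imply the whole scaling form (1), together with height tails of exponent $1+\nu_\perp$. The series estimate $\nu_\perp\approx1.097$ [18] puts this exponent at about $2.097$, so the predicted tails are slightly lighter than Gaussian.

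**TABLE I.** Results in dimension $(1+1)$.

| Quantity | Ref. [3] | Proved with no hypothesis | Proved under (6) |
|---|---|---|---|
| Saturated width | scaling argument, simulation, experiment | $1+w_{\rm sat}\asymp W$; $cg^{-2/5}\le w_{\rm sat}\le Cg^{-1+\delta}$ | $w_{\rm sat}\asymp g^{-\nu_\perp/(1+\nu_\perp)}$ |
| Local width | data collapse | Theorem 3 | $w(\ell)\asymp\min(\ell^\alpha,g^{-\gamma})$ |
| Height tails | not studied | Theorem 2 | exponent $1/(1-\gamma)$ |
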